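\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\mD}{\mathbb D}
\newcommand{\mE}{\mathbb E}
\newcommand{\mF}{\mathbb F}
\newcommand{\mH}{\mathbb H}
\newcommand{\mP}{\mathbb P}
\newcommand{\mX}{\mathbb X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Fluid-structure interaction]{An elementary $L^p$-theory for a fluid coupled to a damped plate}
\author{Claude}
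\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Denk and Saal on strong $L^p$-solutions, for small data and $p\ge(n+2)/3$, of the Navier-Stokes equations coupled to a damped Kirchhoff plate. Prescribing the boundary pressure turns the Stokes system into a heat equation on the whole space, and the coupling reduces to one scalar Fourier multiplier. The nonlinear terms are estimated by the inequalities of H\"older and Sobolev.
\end{abstract}

\subjclass[2020]{Primary 35Q30; Secondary 74F10, 76D05}
\keywords{Fluid-structure interaction, maximal regularity, reflection}

\maketitle

\section{Introduction and main result}

We study the free boundary problem
\begin{equation}\label{fsi}
\left.
\begin{aligned}
\rho(\partial_tu+(u\cdot\nabla)u)-\dv T(u,q)=0,\quad \dv u&=0&&\text{in }\Omega(t),\\
u&=\partial_t\eta\,e_n&&\text{on }\Gamma(t),\\
\tfrac1{\nu\cdot e_n}\,e_n^\tau T(u,q)\nu&=m(\partial_t,\partial')\eta&&\text{on }\Gamma(t),\\
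(u,\eta,\partial_t\eta)|_{t=0}&=(u_0,\eta_0,\eta_1).
\end{aligned}
\right\}
\end{equation}
A fluid of density $\rho>0$ and viscosity $\mu>0$ fills the region $\Omega(t)=\{(x',x_n)\in\R^n:x_n>\eta(t,x')\}$. Its velocity is $u=(u',u^n)$, its pressure is $q$, and $T(u,q)=\mu(\nabla u+(\nabla u)^\tau)-qI$. The boundary $\Gamma(t)$, with outer unit normal $\nu$, is a plate governed by
\[
m(\partial_t,\partial')\eta=\partial_t^2\eta+\alpha(\Delta')^2\eta-\beta\Delta'\eta-\gamma\partial_t\Delta'\eta,
\qquad \alpha,\gamma>0,\ \beta\in\R .
\]
Primes on differential operators refer to $x'\in\R^{n-1}$. We abbreviate this expression by $m\eta$.

The model comes from haemodynamics \cite{QTV}. In the $L^2$-setting, see \cite{CDEG} for weak solutions and \cite{BdV,Leq,GH} for strong ones. The $L^p$-theory of \eqref{fsi} is due to Denk and Saal \cite{DS}. Their argument uses maximal regularity for the Stokes system with inhomogeneous Dirichlet and divergence data, the Newton polygon method with a joint $H^\infty$-calculus, and the multiplication theorems for anisotropic vector-valued spaces of \cite{KS}. Later $L^p$-results concern bounded or periodic geometries. Maity and Takahashi \cite{MT} prove $\mathcal R$-sectoriality of the coupled operator, an approach continued in \cite{BMR,BHR}. Celik and Kyed \cite{CK} treat the time-periodic problem for $n=3$ and $p>2$ by Fourier multipliers and a representation formula for $\eta$.

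In this note we derive the main theorem of \cite{DS} from classical tools alone. We write $H^k_p$ for the Sobolev spaces, $W^s_p=B^s_{pp}$ for all real $s$, and $\dot H^1_p=\{f\in L^1_{\rm loc}:\nabla f\in L^p\}$. Spaces of time-dependent functions on $\Omega(t)$, as well as continuous dependence, refer to the pull-back to $\R^n_+$ under $x\mapsto x+\eta(t,x')e_n$.

\begin{theorem}\label{main}
Let $n\ge2$, $(n+2)/3\le p<\infty$, $T>0$ and $J=(0,T)$. There is $\kappa>0$ with the following property. Suppose that
\[
\|u_0\|_{W^{2-2/p}_p(\Omega(0))}+\|\eta_0\|_{W^{5-3/p}_p(\R^{n-1})}+\|\eta_1\|_{W^{3-3/p}_p(\R^{n-1})}<\kappa
\]
and that the following compatibility conditions hold:
\begin{enumerate}
\item $\dv u_0=0$;
\item $u_0\cdot(-\nabla'\eta_0,1)=\eta_1$ on $\Gamma(0)$, in the weak sense of normal traces;
\item if $p>\frac32$, then $u_0'|_{\Gamma(0)}=0$; if $p=\frac32$, then $(x_n-\eta_0)^{-1/p}u_0'\in L^p(\Omega(0))$, and the norm of this function is counted as part of the norm of $u_0$.
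\end{enumerate}
Then \eqref{fsi} has exactly one solution with
\begin{align*}
u&\in H^1_p(J;L^p(\Omega(t)))\cap L^p(J;H^2_p(\Omega(t))),\qquad q\in L^p(J;\dot H^1_p(\Omega(t))),\\
\eta&\in\mE_\eta:=W^{9/4-1/(4p)}_p(J;L^p(\R^{n-1}))\cap H^2_p(J;W^{1-1/p}_p(\R^{n-1}))\\
&\hspace{4em}\cap L^p(J;W^{5-1/p}_p(\R^{n-1})).
\end{align*}
It depends continuously on the data in these spaces.
\end{theorem}

\begin{remark}\label{rem1}
a) For $p>\frac32$, and so for every admissible $p$ if $n\ge3$, conditions (1)--(3) amount to the first two conditions of \cite[Theorem~1.1]{DS}. The third condition imposed there, on the existence of a special extension of $(\eta_0,\eta_1)$, is not needed.

b) For $n=2$ and $\frac43\le p\le\frac32$ the statement in \cite{DS} has to be completed as above. It does not list (2), although (2) is part of condition (C4) of the linear theory there, and that linear theory excludes $p=\frac32$. We show in Section~\ref{ssdata} that (1)--(3) are necessary. The additions are not automatic. Take $\eta_0=0$ and $\eta_1=-\partial_1\chi(\cdot,0)$ with a small $\chi\in C_c^\infty(\R^2)$. In general, $u_0=0$ then violates (2), and $u_0=(\partial_2\chi,-\partial_1\chi)$ violates (3) for $p=\frac32$.

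c) Uniqueness holds among all solutions in the stated class, small or not.

d) Our boundary symbol differs from the one in \cite{DS}, and the regularity $W_p^{9/4-1/(4p)}$ in time requires an argument of its own; see Remark~\ref{remsymbol}. All comparisons refer to the arXiv version of \cite{DS} from September 2019.
\end{remark}

The proof rests on three observations. First, if the tangential velocity vanishes on the boundary and the pressure is prescribed there, a reflection turns the Stokes system into the heat equation. Second, the coupling then becomes a scalar equation for $\eta$ whose symbol is comparable to $(1+|\xi'|)(\lambda+|\xi'|^2)^2$. The boundary pressure is read off from the plate equation afterwards, so no homogeneous spaces of negative order occur. Third, the transformed system can be written in divergence form, and $p\ge(n+2)/3$ is exactly what H\"older's inequality needs to bound the flux. The same form gives the fractional time regularity of $\eta$.

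Several ingredients are borrowed. The flattening and the plan of solving for $\eta$ first are those of \cite{DS}; see also \cite{CK}. The Piola transform is customary in this field, see e.g.\ \cite{MT}. Stokes problems with prescribed tangential velocity and pressure are studied in \cite{BKP}, and the reflection is classical. The Robin problem for the pressure, used in Section~\ref{sstime}, appears for instance in \cite{AC,KT}.

\section{The transformed system}

Taking $1/\rho$ as unit of length and $1/(\rho\mu)$ as unit of time, we may assume $\rho=\mu=1$. This multiplies $T,\alpha,\beta,\gamma$ by positive factors. Constants $C,c>0$ depend only on $n,p,T,\alpha,\beta,\gamma$. We write $\tr$ for the trace on $\{x_n=0\}$, $\|\cdot\|_p$ for the $L^p$-norm over the domain of the function in question, and $\delta_hf=f(\cdot+h)-f$ for the time difference, defined on $(0,T-h)$. Spaces with no domain indicated are taken over $\R^{n-1}$, and $Y:=W^{1-1/p}_p$.

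\subsection{Function spaces}

We use the standard embedding, trace, duality and interpolation theorems for Besov spaces \cite{Tri}, and the following classical facts, in which $1<p<\infty$.

\smallskip\noindent
{\bf(A)} {\it Heat equation} \cite{LSU,PS}. Let $(X_0,X_1)=(W^s_p(\R^d),W^{s+2}_p(\R^d))$ with $s\in\R$, or let $(X_0,X_1)=(L^p(\R^d),H^2_p(\R^d))$ and $s=0$. Then $H^1_p(J;X_0)\cap L^p(J;X_1)$ embeds into $C(\overline J;W^{s+2-2/p}_p(\R^d))$, and $f\mapsto(\partial_tf-\Delta f,f(0))$ maps it isomorphically onto $L^p(J;X_0)\times W^{s+2-2/p}_p(\R^d)$.

\smallskip\noindent
{\bf(B)} {\it Marcinkiewicz's theorem} \cite[Ch.~IV]{Stein}. If $\sigma$ is smooth off the coordinate hyperplanes of $\R^d$ and $\xi^j\partial^j\sigma$ is bounded for each multi-index $j$, then $\sigma$ is a Fourier multiplier on $L^p(\R^d)$.

\smallskip\noindent
{\bf(C)} {\it Parabolic Sobolev inequality} \cite[Ch.~II, Lemma~3.3]{LSU}. On $J\times\R^{n-1}\times(0,1)$ we have, for $p\ge(n+2)/3$,
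\[
\|f\|_{3p}+\|\nabla f\|_{3p/2}\le C\big(\|f\|_p+\|\partial_tf\|_p+\|\nabla^2f\|_p\big).
\]

\noindent
{\bf(D)} {\it Reflections} \cite[Sections~2.9, 2.10, 4.3]{Tri}. Even extension from $\R^n_+$ to $\R^n$ is bounded on $H^1_p$ and on $W^s_p$, $0<s<1$. Let $f\in W^s_p(\R^n_+)$, $0<s<2$. Its odd extension lies in $W^s_p(\R^n)$ always if $s<1/p$, exactly when $x_n^{-1/p}f\in L^p$ if $s=1/p$, and exactly when $\tr f=0$ if $s>1/p$. The corresponding norms are equivalent.

\smallskip
Multipliers in $(t,x')$ commute with $(1-\Delta')^{s/2}$, so by real interpolation they also act on $L^p(\R;W^s_p)$. We put
\[
A:=(-\Delta')^{1/2},\qquad D:=\partial_t-\Delta'.
\]
By (B), $1+A\colon W^{s+1}_p\to W^s_p$ is an isomorphism for all $s$. The unknowns will lie in $\mE:=\mE_v\times\mE_\pi\times\mX$, where
\begin{align*}
\mE_v&:=H^1_p(J;L^p(\R^n_+))\cap L^p(J;H^2_p(\R^n_+)),\\
\mE_\pi&:=\{\pi\in L^p(J;\dot H^1_p(\R^n_+)):\tr\pi\in L^p(J;Y)\},\\
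\mX&:=H^2_p(J;Y)\cap L^p(J;W^{5-1/p}_p)\supset\mE_\eta .
\end{align*}
The norm of $\mE_\pi$ is $\|\nabla\pi\|_p+\|\tr\pi\|_{L^p(J;Y)}$. We have $\mX\hookrightarrow H^1_p(J;W^{3-1/p}_p)$: extend in time and apply (B) to $\tau(1+|\xi'|^2)/(\tau^2+(1+|\xi'|^2)^2)$. Applying (A) first to $D\eta$ and then to $\eta$, we see that
\begin{equation}\label{D2}
\mX\to L^p(J;Y)\times W^{5-3/p}_p\times W^{3-3/p}_p,\qquad\eta\mapsto(D^2\eta,\eta(0),\partial_t\eta(0))
\end{equation}
is an isomorphism.

\subsection{Products}

Let $p\ge(n+2)/3$ and $\eta\in\mX$. We set $b:=(\nabla'\eta,0)$ and let $\zeta$ stand for any of the functions $\partial_t\eta$, $\partial_i\partial_j\eta$. Fix $r=4np$. Since $3-3/p\ge(n-1)/p$, we have $W^{3-3/p}_p\hookrightarrow L^r$, so (A) gives
\[
\sup_{t}\big(\|\partial_t\eta(t)\|_r+\|\eta(t)\|_{H^2_r}\big)\le C\|\eta\|_\mX .
\]
Interpolating between $L^r$ and $H^2_r$ yields $\|\delta_h\eta(t)\|_{W^{5/4}_r}\le Ch^{3/8}\|\eta\|_\mX$. As $(n-1)/r<1/4$, Sobolev's embedding shows that
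\begin{equation}\label{holder}
\sup_t\|b(t)\|_{C^{3/4}}+\sup_hh^{-3/8}\|\delta_hb\|_\infty\le C\|\eta\|_\mX .
\end{equation}
The inequalities of H\"older and Sobolev on each hyperplane $x_n=\mathrm{const}$ give
\begin{equation}\label{slice}
\|\zeta(t)f\|_p\le C\|\eta\|_\mX\|f\|_{H^1_p(\R^n_+)}\qquad(t\in\overline J).
\end{equation}
All fluxes will be measured in the space $\mH$ defined by the norm
\[
\|f\|_\mH:=\|f\|_{L^p(J;H^1_p(\R^n_+))}+\sup_{0<h<T}h^{-3/8}\|\delta_hf\|_p .
\]

\begin{lemma}\label{prod}
Let $\eta\in\mX$, $v,\tilde v\in\mE_v$ and $f\in\mH$. Then
\begin{enumerate}
\item[a)] $\|\nabla v\|_\mH\le C\|v\|_{\mE_v}$ and $\|bf\|_\mH\le C\|\eta\|_\mX\|f\|_\mH$;
\item[b)] $\|\tilde vv\|_\mH\le C\|\tilde v\|_{\mE_v}\|v\|_{\mE_v}$ and $\|\zeta v\|_\mH+\|v\nabla'\zeta\|_p\le C\|\eta\|_\mX\|v\|_{\mE_v}$;
\item[c)] $\|bv\|_{\mE_v}\le C\|\eta\|_\mX\|v\|_{\mE_v}$.
\end{enumerate}
\end{lemma}

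\begin{proof}
a) We have $\|\delta_h\nabla v\|_p^2\le C\|\delta_hv\|_p\|v\|_{\mE_v}\le Ch\|v\|^2_{\mE_v}$. The second bound follows from \eqref{holder} and \eqref{slice}.

b) Work on the slab $J\times\R^{n-1}\times(j,j+1)$, $j\in\mathbb N_0$, and let $|\cdot|_j$ be the norm on the right of (C) for this slab. Let $\phi$ be $\tilde v$ or $\zeta$. Then $\sup_j|\phi|_j$ is at most $C\|\tilde v\|_{\mE_v}$ or $C\|\eta\|_\mX$, respectively. By (C),
\[
\|\delta_h\phi\|_{3p/2}\le\|\delta_h\phi\|_p^{1/2}\|\delta_h\phi\|_{3p}^{1/2}\le Ch^{1/2}|\phi|_j,
\]
and likewise for $v$. Since $\frac1p=\frac1{3p}+\frac2{3p}$, the $L^p$-norms on the slab of $\phi v$, $v\nabla\phi$, $\phi\nabla v$ and $h^{-1/2}\delta_h(\phi v)$ are at most $C|\phi|_j|v|_j$. Now sum the $p$-th powers over $j$.

c) Apply a) and b) to $\nabla(b_iv)=b_i\nabla v+v\nabla b_i$ and $\partial_t(b_iv)=b_i\partial_tv+v\,\partial_i\partial_t\eta$.
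\end{proof}

\subsection{Change of variables}

For $\eta\in\mX$ let $\theta(t,x)=(t,x+\eta(t,x')e_n)$, and set
\[
B:=I-e_nb^\tau,\quad G:=BB^\tau,\qquad v:=u\circ\theta,\quad\pi:=q\circ\theta,\quad w:=Bv .
\]
Note that $B^{-1}=I+e_nb^\tau$, $Be_n=e_n$ and $w'=v'$. For a scalar $\phi$ and a vector field $a$, the chain rule reads
\begin{gather*}
(\nabla\phi)\circ\theta=B^\tau\nabla(\phi\circ\theta),\qquad(\dv a)\circ\theta=\dv(B\,(a\circ\theta)),\\
(\partial_t\phi)\circ\theta=(\partial_t-\partial_t\eta\,\partial_n)(\phi\circ\theta).
\end{gather*}
Since $\theta$ preserves measure, \eqref{holder} and \eqref{slice} show that $v\in\mE_v$ holds exactly when $u,\partial_tu,\nabla u,\nabla^2u$ are $p$-integrable on the moving domain. By Lemma~\ref{prod}~c), this is also equivalent to $w\in\mE_v$.

The conditions $\dv u=0$ and $u=\partial_t\eta\,e_n$ become $\dv w=0$ and $\tr w=\partial_t\eta\,e_n$. The momentum equation $\partial_tu^i+\partial_iq=\dv(\nabla u^i-u^iu)$ becomes
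\[
\partial_tv^i+(B^\tau\nabla\pi)^i=\dv\big(G\nabla v^i-v^iw+\partial_t\eta\,v^ie_n\big).
\]
Here $\partial_tv=B^{-1}\partial_tw+(\partial_tb\cdot w)e_n$, and $\partial_tb\cdot w=\dv(\partial_t\eta\,w)$ because $\dv w=0$. Multiplying by $B$, we obtain
\begin{equation}\label{divform}
\partial_tw+G\nabla\pi=B\dv\Xi,
\end{equation}
where $\Xi$ is the matrix with rows
\[
\Xi^i:=G\nabla v^i-v^iw+\partial_t\eta\,(v^ie_n-\delta_{in}w).
\]
For the plate equation, note that $\nu/(\nu\cdot e_n)=e_n-b=B^\tau e_n$. Therefore
\[
m\eta=\tr\big(e_n\cdot G\nabla v^n+\partial_nw^n-\pi\big).
\]
In particular $\tr\pi\in L^p(J;Y)$. Moreover, $\tr\partial_nw^n=-\dv'\tr w'=0$. Thus \eqref{fsi} is equivalent to the following system for $U=(w,\pi,\eta)\in\mE$:
\begin{equation}\label{tfsi}
\begin{aligned}
\partial_tw-\Delta w+\nabla\pi&=F(U),&\dv w&=0&&\text{in }J\times\R^n_+,\\
m\eta+\tr\pi&=\tr\Theta(U),&\tr w&=\partial_t\eta\,e_n&&\text{on }J\times\R^{n-1},\\
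(w,\eta,\partial_t\eta)|_{t=0}&=(w_0,\eta_0,\eta_1).
\end{aligned}
\end{equation}
With $v=B^{-1}w$, the nonlinear terms are
\begin{align*}
F(U)&:=(I-G)\nabla\pi+(B-I)\Delta w+B\dv(\Xi-\nabla w),\\
\Theta(U)&:=e_n\cdot(G\nabla v^n-\nabla w^n).
\end{align*}

\subsection{The initial data}\label{ssdata}

We call $a\in L^p(\R^n_+)^n$ \emph{solenoidal} if $\dv a=0$; no boundary condition is implied. Such a field has a normal trace $\tr a^n\in W^{-1/p}_p$, bounded by $C\|a\|_p$ and defined by
\begin{equation}\label{normal}
\langle\tr a^n,\tr\phi\rangle=-\int_{\R^n_+}a\cdot\nabla\phi\,dx\qquad(\phi\in H^1_{p'}(\R^n_+)).
\end{equation}
For a field $f$ on $\R^n_+$, let $f^e$ be the field on $\R^n$ obtained by extending $f'$ oddly and $f^n$ evenly. Let $\mD$ be the space of all $U_0=(w_0,\eta_0,\eta_1)$ such that $w_0$ is solenoidal, $\tr w_0^n=\eta_1$, and
\[
\|U_0\|_\mD:=\|w_0^e\|_{W^{2-2/p}_p(\R^n)}+\|\eta_0\|_{W^{5-3/p}_p}+\|\eta_1\|_{W^{3-3/p}_p}<\infty .
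\]

For $\kappa\le1$, the data of Theorem~\ref{main} give an element of $\mD$ with $\|U_0\|_\mD\le C\kappa$, which depends continuously on them. To see this, extend $(\eta_0,\eta_1)$ to $\mX$ by \eqref{D2}. By \eqref{holder} and \eqref{slice}, composition with $\theta(0)$ is an isomorphism on $L^p$ and on $H^2_p$, hence on $W^s_p$ with $s=2-2/p$. Extend $v_0=u_0\circ\theta(0)$ to $\mE_v$, apply Lemma~\ref{prod}~c) and take the time trace. This shows that the bilinear map $(\eta_0,v_0)\mapsto\nabla'\eta_0\cdot v_0'$ is bounded with values in $W^s_p(\R^n_+)$, which takes care of $w_0=B(0)v_0$.

Conditions (1) and (2) say that $w_0$ is solenoidal with $\tr w_0^n=\eta_1$. By (D), condition (3) says that $(w_0^e)'\in W^s_p(\R^n)$. For $p\le2$, (D) also covers the even extension of $w_0^n$. For $p>2$ it covers the tangential derivatives of this extension in $W^{s-1}_p(\R^n)$, and the normal derivative equals $-\dv'(w_0^e)'$.

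Conversely, if $w\in\mE_v$ is solenoidal and $\tr w'=0$, then $\tr\partial_nw^n=0$, and so
\begin{equation}\label{we}
w^e\in H^1_p(J;L^p(\R^n))\cap L^p(J;H^2_p(\R^n)).
\end{equation}
By (A) and the continuity of the normal trace, the initial values of any solution of \eqref{tfsi} lie in $\mD$. Hence (1)--(3) are necessary.

\section{The linearized system}

In this section $1<p<\infty$ is arbitrary. We solve
\begin{equation}\label{lin}
\begin{aligned}
\partial_tw-\Delta w+\nabla\pi&=f,&\dv w&=0&&\text{in }J\times\R^n_+,\\
m\eta+\tr\pi&=g,&\tr w&=\partial_t\eta\,e_n&&\text{on }J\times\R^{n-1},\\
(w,\eta,\partial_t\eta)|_{t=0}&=U_0
\end{aligned}
\end{equation}
for $(f,g)$ in $\mF:=L^p(J\times\R^n_+)^n\times L^p(J;Y)$.

\begin{theorem}\label{maxreg}
For all $(f,g)\in\mF$ and $U_0\in\mD$, system \eqref{lin} has a unique solution $\cS((f,g),U_0)\in\mE$. The linear operator $\cS\colon\mF\times\mD\to\mE$ is bounded.
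\end{theorem}

The proof occupies Subsections~\ref{sssymb}--\ref{ssproof}.

\subsection{The boundary symbol}\label{sssymb}

Let $\lambda_0=1+2|\beta|/\gamma$. For $\re\lambda>\lambda_0$ and $z=|\xi'|>0$ put
\[
\omega=\sqrt{\lambda+z^2},\qquad m=\lambda^2+\gamma\lambda z^2+\alpha z^4+\beta z^2,\qquad R=\frac{\omega}{\omega+z}.
\]
Then $|\arg\omega|<\pi/4$ and $|z/\omega|\le1$, so $\frac12\le|R|\le1$. Let $\cA$ be the algebra of smooth functions $\sigma(\lambda,z)$, holomorphic in $\lambda$, for which all derivatives $(\lambda\partial_\lambda)^i(z\partial_z)^j\sigma$, $i,j\ge0$, are bounded. If $\sigma\in\cA$ and $|\sigma|\ge c$, then $1/\sigma\in\cA$.

For $\sigma\in\cA$ and $\lambda_1>\lambda_0$, the function $\sigma(\lambda_1+i\tau,|\xi'|)$ satisfies (B). So the operator with Laplace-Fourier symbol $\sigma$ is bounded on $e^{\lambda_1t}L^p(\R;W^s_p)$. By the Paley-Wiener theorem it preserves support in any half-line $[t_0,\infty)$. It therefore induces a bounded operator on $L^p(J;W^s_p)$ for each $s$, again denoted by $\sigma$. Products of symbols correspond to compositions.

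\begin{lemma}\label{symbol}
The functions $R$, $\sigma$ and $1/\sigma$ belong to $\cA$, where
\[
\sigma:=\frac{\lambda\omega^2+zRm}{(1+z)\,\omega^4}.
\]
\end{lemma}

\begin{proof}
The functions $z/\omega$, $\omega^{-2}$ and $(1+z)^{-1}$ are bounded, and $\lambda\partial_\lambda$ and $z\partial_z$ map each of them to a polynomial in the three. So they lie in $\cA$. Hence so do $R=(1+z/\omega)^{-1}$, $\lambda/\omega^2=1-z^2/\omega^2$, $m/\omega^4$ and $\sigma$.

It remains to bound $|\sigma|$ from below. We have $\lambda\omega^2+zRm=\lambda zRS$ with
\[
S=s_1+s_2+z+\omega+\gamma z^2+\frac{\beta z^2}\lambda,\qquad s_1=\frac{\lambda(1+z)}z,\quad s_2=\frac{\alpha z^4}\lambda .
\]
Both $s_1$ and $s_2$ have positive real part, and $|\beta/\lambda|\le\gamma/2$. Therefore
\[
|S|\ge\re S\ge z+\tfrac1{\sqrt2}|\omega|+\tfrac\gamma2z^2 .
\]
It follows that $|s_1+s_2|\le C|S|$ and $|s_1s_2|=\alpha z^3(1+z)\le C|S|^2$. As $(s_1-s_2)^2=(s_1+s_2)^2-4s_1s_2$, we get $|s_1|+|s_2|\le C|S|$. Using $|\lambda|\ge1$, we conclude that
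\[
|\lambda zRS|\ge c\big((1+z)|\lambda|^2+z^5\big)\ge c(1+z)|\omega|^4.\qedhere
\]
\end{proof}

\subsection{Reduction to the heat equation}

Let $\mP_{\R^n}$ be the Helmholtz projection on $\R^n$, with symbol $I-\xi\xi^\tau/|\xi|^2$. It preserves the symmetry of $f^e$. Define
\[
\mP f:=(\mP_{\R^n}f^e)|_{\R^n_+}\qquad(f\in L^p(\R^n_+)^n).
\]
Then $\mP f$ is solenoidal, and $f-\mP f=\nabla\pi_f$, where $\pi_f$ is the restriction of an odd function, so that $\tr\pi_f=0$. If $a$ is solenoidal, then so is $a^e$, because its normal component does not jump. Hence $\mP a=a$. If $\pi\in\dot H^1_p(\R^n_+)$ and $\tr\pi=0$, then $(\nabla\pi)^e$ is the gradient of the odd extension of $\pi$, and $\mP\nabla\pi=0$.

Let $E\psi=e^{-x_nA}\psi$ be the Poisson extension, for which $\|\nabla E\psi\|_p\le C\|\psi\|_Y$ \cite[Ch.~V]{Stein}. Since $\nabla E\psi$ is solenoidal, we obtain
\begin{equation}\label{Pgrad}
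\mP\nabla\pi=\nabla E\psi\qquad\text{if }\pi\in\dot H^1_p(\R^n_+)\text{ and }\psi=\tr\pi\in Y .
\end{equation}

\begin{lemma}\label{stokes}
Let $f\in L^p(J\times\R^n_+)^n$, $\psi\in L^p(J;Y)$ and $(w_0,\eta_0,\eta_1)\in\mD$. The problem
\[
\partial_tw-\Delta w+\nabla\pi=f,\quad\dv w=0,\quad\tr w'=0,\quad\tr\pi=\psi,\quad w(0)=w_0
\]
has a unique solution $(w,\pi)\in\mE_v\times\mE_\pi$, which is bounded in terms of the data. Its normal trace $k_\psi:=\tr w^n$ lies in $H^1_p(J;W^{-1/p}_p)\cap L^p(J;W^{2-1/p}_p)$ and satisfies
\begin{equation}\label{kpsi}
Dk_\psi=Dk_0+AR\psi,\qquad k_\psi(0)=\eta_1,
\end{equation}
where $k_0$ is the normal trace belonging to $\psi=0$.
\end{lemma}

\begin{proof}
Given a solution, apply $\mP$ to the first equation. By \eqref{Pgrad} and \eqref{we},
\begin{equation}\label{heat}
\partial_tw^e-\Delta w^e=(\mP f-\nabla E\psi)^e\ \text{ in }J\times\R^n,\qquad w^e(0)=w_0^e,
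\end{equation}
and $\pi=\pi_f+E\psi$. This proves uniqueness. Conversely, \eqref{heat} is uniquely solvable by (A). Its data are solenoidal and symmetric, so the same holds for its solution. In particular $\tr w'=0$, which proves existence.

The regularity and the initial value of $k_\psi$ follow from \eqref{normal} and the trace theorem. The difference $k_\psi-k_0$ is the value at $x_n=0$ of the solution of the heat equation with source $Ae^{-|x_n|A}\psi$ and initial value zero. For $\psi\in C_c^\infty(J\times\R^{n-1})$ its Laplace-Fourier transform is
\[
\int_\R\frac{e^{-\omega|y|}}{2\omega}\,ze^{-z|y|}\,dy\;\hat\psi=\frac{z}{\omega(\omega+z)}\,\hat\psi=\frac{zR}{\omega^2}\,\hat\psi .
\]
This gives \eqref{kpsi} for such $\psi$, and by density for all $\psi$.
\end{proof}

\subsection{Existence and uniqueness}\label{ssproof}

Let $\eta\in\mX$ have initial values $\eta_0,\eta_1$. The plate equation in \eqref{lin} holds exactly when $\tr\pi=\psi:=g-m\eta$, and this function lies in $L^p(J;Y)$. Lemma~\ref{stokes} then determines $(w,\pi)$, and the only remaining condition is $\partial_t\eta=k_\psi$. Both sides have initial value $\eta_1$. By (A) with $s=-1/p$, they agree if and only if $D\partial_t\eta=Dk_\psi$. In view of \eqref{kpsi}, system \eqref{lin} is thus equivalent to the scalar problem
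\begin{equation}\label{scalar}
\cL\eta:=D\partial_t\eta+AR\,m\eta=Dk_0+ARg,\qquad\eta(0)=\eta_0,\quad\partial_t\eta(0)=\eta_1 .
\end{equation}
The right-hand side lies in $L^p(J;W^{-1/p}_p)$, and $\cL$ maps $\mX$ boundedly into this space. By \eqref{D2}, we may subtract an extension of the initial values and assume that $\eta$ lies in ${}_0\mX:=\{\eta\in\mX:\eta(0)=\partial_t\eta(0)=0\}$. On this space
\[
\cL=\sigma\,(1+A)\,D^2 .
\]
Indeed, if $D^2\eta$ is a test function, this is the definition of $\sigma$, and such $\eta$ are dense by \eqref{D2}. Each factor in
\[
{}_0\mX\xrightarrow{\ D^2\ }L^p(J;Y)\xrightarrow{\ 1+A\ }L^p(J;W^{-1/p}_p)\xrightarrow{\ \sigma\ }L^p(J;W^{-1/p}_p)
\]
is an isomorphism, the last one by Lemma~\ref{symbol}. So \eqref{scalar} has a unique solution, bounded in terms of the data. Theorem~\ref{maxreg} is proved.\qed

\begin{remark}\label{remsymbol}
The symbol of $\cL$ is $R\,(zm+\lambda\omega(\omega+z))$, whereas \cite{DS} works with $z^2m+\lambda\omega^2(\omega+z)$. There are two reasons for this. The relation $i\xi'\cdot\hat\phi'=\omega\hat\phi^n$ in \cite[Section~3.3]{DS} lacks the term $-z\hat p_0/\omega$ on the right, which arises from an integration by parts. Also, $m$ enters the transformed boundary condition there with the sign opposite to that in \eqref{fsi}.

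By \eqref{scalar}, the symbol of $g\mapsto\partial_t^2\eta$ tends to $z/(1+z)$ as $|\lambda|\to\infty$, so this map does not smooth in time. One therefore cannot replace $\mX$ by $\mE_\eta$ in Theorem~\ref{maxreg}. For the nonlinear problem, the additional regularity comes from the divergence form \eqref{divform}.
\end{remark}

\section{The nonlinear system}

From now on $p\ge(n+2)/3$. We write $N(U):=(F(U),\tr\Theta(U))$.

\subsection{Solvability in $\mE$}

\begin{proposition}\label{nonlin}
The map $N$ sends $\mE$ into $\mF$, and $N(0)=0$. For $U,\tilde U$ in the unit ball of $\mE$ we have $\|\Xi\|_\mH+\|\Theta\|_\mH\le C$ and
\[
\|N(U)-N(\tilde U)\|_\mF\le C_1\big(\|U\|_\mE+\|\tilde U\|_\mE\big)\|U-\tilde U\|_\mE .
\]
\end{proposition}

\begin{proof}
Insert $v=w+(b\cdot w)e_n$. Then $\Theta$ and the entries of $\Xi-\nabla w$ are finite sums of terms
\[
P(b)\,b_i\,\partial_jw^l,\qquad P(b)\,\zeta\,w^l,\qquad P(b)\,w^jw^l
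\]
with polynomials $P$. By Lemma~\ref{prod}, these are sums of bounded multilinear maps from $\mE$ to $\mH$ of degree at least two. The entries of $B-I$ and $G-I$ are polynomials in $b$ without constant term. Hence, by \eqref{holder} and the trace theorem, $N$ is a finite sum of bounded multilinear maps from $\mE$ to $\mF$ of degree at least two.
\end{proof}

Let $C_0$ be the norm of $\cS$, where $\mF\times\mD$ carries the sum norm.

\begin{theorem}\label{fixed}
Let $0<\eps\le\min\{1,(4C_0C_1)^{-1}\}$ and $U_0\in\mD$ with $C_0\|U_0\|_\mD\le\eps/2$. Then \eqref{tfsi} has exactly one solution $U\in\mE$. It satisfies $\|U\|_\mE\le\eps$ and is a Lipschitz function of $U_0$.
\end{theorem}

\begin{proof}
The solutions are the fixed points of $U\mapsto\cS(N(U),U_0)$. On the closed ball of radius $\eps$, this map has Lipschitz constant at most $2C_0C_1\eps\le\frac12$, and its values have norm at most $C_0C_1\eps^2+\frac12\eps\le\frac34\eps$. So it has a unique fixed point in the ball, which depends on $U_0$ with Lipschitz constant $2C_0$.

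Now let $\tilde U\in\mE$ be any solution, and set
\[
V_t:=\cS\big(1_{(0,t)}N(\tilde U),U_0\big)\qquad(0\le t\le T).
\]
The path $t\mapsto V_t$ is continuous in $\mE$, with $\|V_0\|_\mE\le\eps/2$ and $V_T=\tilde U$. Theorem~\ref{maxreg} on the interval $(0,t)$ shows that $V_t=\tilde U$ there. Since $N$ is local in time, $V_t=\cS(1_{(0,t)}N(V_t),U_0)$. As above, $\|V_t\|_\mE\le\eps$ therefore implies $\|V_t\|_\mE\le\frac34\eps$. By continuity the path never leaves the ball, and so $\tilde U=U$.
\end{proof}

\subsection{Time regularity of the plate}\label{sstime}

It remains to show that $\partial_t^2\eta\in W^{1/(4p')}_p(J;L^p)$, where $1/p'=1-1/p$. At each fixed time the pressure solves a Robin problem. We estimate its time differences in a norm of slightly negative order.

Fix $\vt=3/(4p')$, let $Z=W^\vt_{p'}(\R^n_+)$, and denote by $\|f\|_*$ the norm of $f\in L^p(\R^n_+)$ in the dual of $Z$. Then
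\begin{gather}
\|f\|_*\le C\|f\|_p,\qquad\|\chi f\|_*\le C\|\chi\|_{C^{3/4}}\|f\|_*,\qquad\|\mP f\|_*\le C\|f\|_*,\label{star1}\\
\|\nabla\phi\|_*+\|\tr\phi\|_p\le C\|\phi\|_{W^{1-\vt}_p(\R^n_+)}\qquad(\phi\in H^1_p(\R^n_+)).\label{star2}
\end{gather}
Indeed, $C^{3/4}$-functions are multipliers of $Z$ because $\vt<3/4$. Since $\vt<1/p'$, even and odd extension, and hence extension by zero, are bounded on $Z$ by (D). So the symmetric operator $\mP$ is bounded on $Z$, and \eqref{star1} follows by duality. To bound $\|\nabla\phi\|_*$, extend $\phi$ evenly and the test function by zero, and use the duality of $W^{-\vt}_p(\R^n)$ and $W^\vt_{p'}(\R^n)$. The bound for $\tr\phi$ holds because $1-\vt>1/p$.

\begin{lemma}\label{robin}
Let $a\in L^p(\R^n_+)^n$ be solenoidal, and let $\pi\in\dot H^1_p(\R^n_+)$ with $\psi=\tr\pi\in Y$. Put $f=a+\nabla\pi$, and assume that $g=\tr a^n+\psi\in L^p$. Then
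\[
\|\nabla\pi\|_*+\|\psi\|_p\le C\big(\|f\|_*+\|g\|_p\big).
\]
\end{lemma}

\begin{proof}
By \eqref{Pgrad}, $\mP f=a+\nabla E\psi$. Taking normal traces gives
\[
(1+A)\psi=g-\tr(\mP f)^n .
\]
The trace space of $W^{1+\vt}_{p'}(\R^n_+)$ is $W^{\vt+1/p}_{p'}$. So \eqref{normal} and \eqref{star1} bound $\tr(\mP f)^n$ in $W_p^{-\vt-1/p}$ by $C\|f\|_*$. Therefore
\[
\|\psi\|_{W_p^{1-\vt-1/p}}\le C\big(\|f\|_*+\|g\|_p\big).
\]
The usual right inverse of the trace yields $\phi\in H^1_p(\R^n_+)$ with $\tr\phi=\psi$ whose $W^{1-\vt}_p$-norm obeys the same bound. By \eqref{Pgrad}, $\nabla\pi=f-\mP f+\mP\nabla\phi$. Now apply \eqref{star1} and \eqref{star2}.
\end{proof}

\begin{proposition}\label{time}
If $\eps$ is small enough, the solution from Theorem~\ref{fixed} satisfies
\[
\|\delta_h\partial_t^2\eta\|_p\le Ch^{\varrho}\quad(0<h<T),\qquad\text{where }\varrho:=\frac{3\vt}8=\frac9{32p'}>\frac1{4p'} .
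\]
\end{proposition}

\begin{proof}
The field $\partial_tw$ is solenoidal with normal trace $\partial_t^2\eta$. By \eqref{divform} and the plate equation,
\begin{align*}
\partial_tw+\nabla\pi&=f:=(I-G)\nabla\pi+B\dv\Xi,\\
\partial_t^2\eta+\tr\pi&=g:=\tr\Theta+\Lambda,
\end{align*}
where $\Lambda:=\Delta'(\gamma\partial_t\eta-\alpha\Delta'\eta+\beta\eta)$. Interpolation and Proposition~\ref{nonlin} give
\begin{equation}\label{dXi}
\|\delta_h\Xi\|_{L^p(W^{1-\vt}_p(\R^n_+))}\le C\|\delta_h\Xi\|_p^\vt\,\|\Xi\|_\mH^{1-\vt}\le Ch^\varrho,
\end{equation}
and the same holds for $\Theta$. The function $\Lambda$ is bounded in $H^1_p(J;W^{-1-1/p}_p)\cap L^p(J;W_p^{1-1/p})$. Interpolation with parameter $1/(2p')>\varrho$ gives $\|\delta_h\Lambda\|_p\le Ch^{1/(2p')}$. With \eqref{star2} we obtain $\|\delta_hg\|_p\le Ch^\varrho$.

Next,
\[
\delta_hf=(I-G)\nabla\delta_h\pi+B\dv\delta_h\Xi-(\delta_hG)\,\nabla\pi(\cdot+h)+(\delta_hB)\dv\Xi(\cdot+h).
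\]
Let $\|\cdot\|_{p,*}$ denote the $L^p(0,T-h)$-norm of $\|\cdot\|_*$. By \eqref{holder}, the last two terms have $L^p$-norm at most $Ch^{3/8}$. For the first two we use \eqref{holder} and \eqref{star1}--\eqref{dXi}. The result is
\[
\|\delta_hf\|_{p,*}\le C\eps\|\nabla\delta_h\pi\|_{p,*}+Ch^\varrho .
\]
Lemma~\ref{robin}, applied to $\delta_h\partial_tw(t)$ and $\delta_h\pi(t)$ for almost every $t$, now yields
\[
\|\nabla\delta_h\pi\|_{p,*}+\|\delta_h\tr\pi\|_p\le C\eps\|\nabla\delta_h\pi\|_{p,*}+Ch^\varrho .
\]
The first term on the right is finite, and for small $\eps$ it can be absorbed. Since $\partial_t^2\eta=g-\tr\pi$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $\eps$ as in Theorem~\ref{fixed} and Proposition~\ref{time}. By Section~\ref{ssdata}, the transformed data satisfy $C_0\|U_0\|_\mD\le\eps/2$ if $\kappa$ is small. Theorem~\ref{fixed} and the equivalence of \eqref{fsi} and \eqref{tfsi} give existence, uniqueness and continuous dependence with $\mX$ in place of $\mE_\eta$. The $p$-th power of the Slobodeckij seminorm of $\partial_t^2\eta$ in $W^{1/(4p')}_p(J;L^p)$ is
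\[
2\int_0^Th^{-1-p/(4p')}\,\|\delta_h\partial_t^2\eta\|_p^p\,dh,
\]
which is finite by Proposition~\ref{time}. As $2+\frac1{4p'}=\frac94-\frac1{4p}$, we have $\eta\in\mE_\eta$. The bound in Proposition~\ref{time} is uniform in the data. By dominated convergence in this integral, convergence of such solutions in $\mX$ therefore implies convergence in $\mE_\eta$.
\end{proof}

\end{document}
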